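\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\what}{\widehat}
\newcommand{\wtilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of Beurling's theorem for $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beurling's theorem for the full group
$SL(2,\R)$, a result of Sarkar and Sengupta. The Euclidean theorem is
not assumed. Both theorems follow from the mean value property of one
holomorphic function on the unit disc.
\end{abstract}
\maketitle

\section{Introduction}

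The model for this article is a theorem of Beurling, whose proof was
published by H\"ormander \cite{Hor}.

\begin{Theorem}[Beurling]\label{euclid}
Let $g\in L^1(\R)$ and $\wtilde g(\xi)=\int_\R g(t)e^{-i\xi t}\,dt$. If
$$\int_\R\int_\R|g(t)|\,|\wtilde g(\xi)|\,e^{|t\xi|}\,dt\,d\xi<\infty,$$
then $g=0$ almost everywhere.
\end{Theorem}

Several quantitative forms of the uncertainty principle (see \cite{FS})
can be read off from this statement. Sarkar and Sengupta \cite{SS}
found its analogue for $SL(2,\R)$, which is Theorem \ref{main} below.
Versions for symmetric spaces and for Damek--Ricci spaces are in
\cite{SS2, RS}. The proof in \cite{SS} first uses the asymptotics of
spherical functions to show that the given function is integrable. It
then splits the function into $K$-isotypical components, carries each
of them to the line by an Abel transform, and quotes Theorem
\ref{euclid}. The discrete series is removed at the end by means of the
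asymptotics of its matrix coefficients.

Theorem \ref{euclid} in turn needs a proof. The arguments in
\cite{Hor} and in the appendix of \cite{BDJ} rest on the
Phragm\'en--Lindel\"of principle. The simplest earlier one that we know
is due to Hedenmalm \cite{Hed} (see also \cite{Gao}). He considers the
correlation $F(z)$ of a function with its dilate by $z$, and uses its
symmetry under $z\mapsto1/z$ to continue $\sqrt{1+z^2}\,F(z)$ to
$\C\setminus\{\pm i\}$. He then removes the two singularities and
applies Liouville's theorem. Thangavelu \cite{Th} observed that this
argument requires only an increasing majorant for the holomorphic
extension of the function, and used it on the Heisenberg group.

Our aim is to shorten both halves of this chain. From Hedenmalm we take
the function $F$ and its symmetry, and from Thangavelu the formulation
with a majorant. We finish differently: $zF(z)^2$ is real on the unit
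circle and vanishes at the origin, so it is zero. On the group we apply
this directly to the matrix entries of the Fourier transform, for which
the hypothesis already supplies a majorant. The discrete series then
disappears because it embeds in the nonunitary principal series, a
device familiar from Hardy's theorem on semisimple groups
\cite{SiSu, CSS}. In this way we need no Abel transform, no
decomposition of the function, no asymptotic formula and no appeal to
Theorem \ref{euclid}. We also need less from the hypothesis on the
discrete series.

Section 2 lists the standard facts about $SL(2,\R)$ that we quote.
Section 3 contains the theorem and its proof. In section 4 we recover
Theorem \ref{euclid} and the usual corollaries on the group.

\section{Notation and preliminaries}

Our conventions for representations are those of \cite{Ba, SS}. Let
$G=SL(2,\R)$, with Haar measure $dx$, and put
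$$k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\
-\sin\theta&\cos\theta\end{pmatrix},\qquad
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}.$$
The $k_\theta$ form the group $K=SO(2)$, which has normalised Haar
measure $du$ and characters $e_n(k_\theta)=e^{in\theta}$, $n\in\Z$.
Let $N$ be the upper triangular unipotent subgroup. We define
$\kappa(x)\in K$, $H(x)\in\R$ and $d(x)\ge0$ by
$x\in\kappa(x)a_{H(x)}N$ and $x\in Ka_{d(x)}K$. The two characters of
$M=\{\pm I\}$ are $\sigma_+$ (trivial) and $\sigma_-$. We write
$\Z^{\sigma_+}$ for the even integers, $\Z^{\sigma_-}$ for the odd
integers and $\Z^*$ for the nonzero integers.

For $\sigma\in\what M$ and $\lambda\in\C$, the principal series
representation $\pi_{\sigma,\lambda}$ acts on the closed span of
$\{e_n\mid n\in\Z^\sigma\}$ in $L^2(K)$. It is unitary for
$\lambda\in i\R$. Its matrix coefficients
$\Phi^{m,n}_{\sigma,\lambda}(x)=\langle\pi_{\sigma,\lambda}(x)e_m,e_n\rangle$
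are given by (\cite[4.1]{Ba})
\begin{equation}\label{coefficient}
\Phi^{m,n}_{\sigma,\lambda}(x^{-1})
=\int_K e^{-(\lambda+1)H(xu)}\,e_{-m}(\kappa(xu))\,e_n(u)\,du,
\end{equation}
so they are entire in $\lambda$. The spherical function
$\phi_\lambda=\Phi^{0,0}_{\sigma_+,\lambda}$ satisfies
$\phi_\lambda(x)=\phi_{-\lambda}(x)=\phi_\lambda(x^{-1})$
(\cite[Chapter IV]{He}). For real $s$, formula (\ref{coefficient})
exhibits $\phi_s(x)$ as an average of exponentials in $s$. Thus
$\phi_s(x)$ is positive, convex and even in $s$, and hence
nondecreasing in $|s|$. Taking absolute values in (\ref{coefficient})
we obtain
\begin{equation}\label{estimate}
|\Phi^{m,n}_{\sigma,\lambda}(x^{-1})|\le\phi_{\Re\lambda}(x)\le\phi_r(x)
\qquad\text{whenever }|\Re\lambda|\le r.
\end{equation}
This is the only estimate used in the proof of the main theorem.

For $k\in\Z^*$, let $\sigma$ be determined by $k\notin\Z^\sigma$. The
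discrete series representation $\pi_k$ is realised as a
subrepresentation of $\pi_{\sigma,|k|}$ with a new inner product. It
has an orthonormal basis consisting of multiples of the $e_n$, where $n$
runs over a subset $\Z(k)$ of $\Z^\sigma$ (\cite[p.~20]{Ba}). Its
matrix coefficients in this basis are therefore
\begin{equation}\label{embedding}
\Psi^{m,n}_k=c^{m,n}_k\,\Phi^{m,n}_{\sigma,|k|},\qquad m,n\in\Z(k),
\end{equation}
for certain constants $c_k^{m,n}$.

The Fourier transform of $f\in L^1(G)$ consists of the operators
$\what f(\sigma,\lambda)$, $\lambda\in i\R$, and $\what f(k)$,
$k\in\Z^*$, with matrix entries
$$\what f_{m,n}(\sigma,\lambda)=\int_G f(x)\Phi^{m,n}_{\sigma,\lambda}(x^{-1})\,dx,
\qquad
\what f_{m,n}(k)=\int_G f(x)\Psi^{m,n}_k(x^{-1})\,dx.$$
By the Plancherel theorem (\cite[Chapter VIII]{L}), this transform
extends by continuity from $L^1(G)\cap L^2(G)$ to $L^2(G)$, and
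\begin{equation}\label{plancherel}
\int_G|f(x)|^2dx\asymp
\sum_{\sigma\in\what M}\int_{i\R}\|\what f(\sigma,\lambda)\|_2^2\,d\mu(\sigma,\lambda)
+\sum_{k\in\Z^*}\frac{|k|}{2\pi}\|\what f(k)\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\asymp$ absorbs
positive constants that depend only on normalisations. The measure is
$d\mu(\sigma,i\xi)=\mu(\sigma,i\xi)\,d\xi$, where
$$\mu(\sigma_+,i\xi)=\frac{\xi}{4\pi}\tanh\frac{\pi\xi}2,\qquad
\mu(\sigma_-,i\xi)=\frac{\xi}{4\pi}\coth\frac{\pi\xi}2 .$$
Both densities are positive for $\xi\ne0$ and bounded away from zero
for $|\xi|\ge1$.

\section{Statement and proof of the main theorem}

\begin{Theorem}[Sarkar--Sengupta]\label{main}
Let $f\in L^2(G)$. Assume that
\begin{equation}\label{principal}
\int_G\int_{i\R}|f(x)|\,\|\what f(\sigma,\lambda)\|_2\,
\phi_{|\lambda|}(x)\,d\mu(\sigma,\lambda)\,dx<\infty
\end{equation}
for both $\sigma\in\what M$, and that
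\begin{equation}\label{discrete}
\sum_{k\in\Z^*}\frac{|k|}{2\pi}\int_G|f(x)|\,\|\what f(k)\|_2\,
\phi_{|k|}(x)\,dx<\infty .
\end{equation}
Then $f=0$ almost everywhere.
\end{Theorem}

\begin{Remark}\label{termwise}
The proof uses only that each term of the series (\ref{discrete}) is
finite. The convergence of the series may therefore be dropped from the
hypothesis.
\end{Remark}

Everything depends on the following lemma. Its statement is essentially
the one-dimensional case of an observation in the introduction of
\cite{Th}, and its proof follows \cite{Hed} as far as (\ref{symmetry}).

\begin{Lemma}\label{entire}
Let $h$ be an entire function and let $W:[0,\infty)\to[0,\infty)$ be
nondecreasing. If $|h(\zeta)|\le W(|\Im\zeta|)$ for all $\zeta\in\C$ and
$\int_\R W(|\xi|)\,|h(\xi)|\,d\xi<\infty$, then $h=0$.
\end{Lemma}

\begin{proof}
For $|\Im z|\le1$ and $\xi\in\R$ we have $|h(z\xi)|\le W(|\xi|)$. Hence,
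by dominated convergence and Morera's theorem,
$$F(z)=\int_\R h(z\xi)\,\overline{h(\xi)}\,d\xi$$
is continuous on the strip $|\Im z|\le1$ and holomorphic in its
interior. For real $s\ne0$, the substitution $\xi=s\eta$ gives
\begin{equation}\label{symmetry}
F(1/s)=|s|\,\overline{F(s)}.
\end{equation}
So the function $Q(z)=zF(z)^2$ satisfies
\begin{equation}\label{reflection}
Q(z)=\overline{Q(1/\bar z)}
\end{equation}
for real $z\neq0$. Both sides of (\ref{reflection}) are holomorphic on
the open set
$$\{z\ne0\mid |\Im z|<1,\ |\Im(1/\bar z)|<1\}.$$
This set contains the two open arcs of the unit circle between $i$ and
$-i$. Each arc passes through $1$ or $-1$, so it lies in a component
that contains a real interval. By the identity theorem,
(\ref{reflection}) holds on both arcs. Since $1/\bar z=z$ there, $Q$ is
real on the arcs, and by continuity on the whole circle.

Now $Q$ is holomorphic in the unit disc and continuous on its closure,
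so the mean value property gives
$$\frac1{2\pi}\int_0^{2\pi}Q(e^{i\theta})^2\,d\theta=Q(0)^2=0 .$$
The integrand is continuous and nonnegative. Therefore
$0=Q(1)=\bigl(\int_\R|h(\xi)|^2d\xi\bigr)^2$, and $h=0$.
\end{proof}

The majorant on the group is provided by the hypothesis itself. For
$f\in L^2(G)$ and $r\ge0$ put
\begin{equation}\label{majorant}
W(r)=\int_G|f(x)|\,\phi_r(x)\,dx\in[0,\infty].
\end{equation}
By (\ref{estimate}), $W$ is nondecreasing. The next lemma says that the
$L^2$ Fourier transform is given by its defining integrals as long as
$W$ is finite.

\begin{Lemma}\label{extension}
Let $f\in L^2(G)$, $\sigma\in\what M$ and $m,n\in\Z^\sigma$. Suppose
that $W(r)<\infty$ for some $r>0$. Then
$$h(\zeta)=\int_G f(x)\,\Phi^{m,n}_{\sigma,i\zeta}(x^{-1})\,dx$$
is continuous on the strip $|\Im\zeta|\le r$, holomorphic in its
interior, and satisfies $|h(\zeta)|\le W(|\Im\zeta|)$. Moreover
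\begin{itemize}
\item[(a)] $\what f_{m,n}(\sigma,i\xi)=h(\xi)$ for almost every $\xi\in\R$;
\item[(b)] $\what f_{m,n}(k)=c_k^{m,n}\,h(-i|k|)$ if $|k|\le r$ and
$m,n\in\Z(k)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first assertions follow from (\ref{estimate}), dominated
convergence and Morera's theorem. If $f$ has compact support, then (a)
and (b) hold by the definition of $\what f$ and (\ref{embedding}). In
general, apply them to the restriction of $f$ to $\{x\mid d(x)\le j\}$
and let $j\to\infty$. The right sides converge by dominated
convergence. The left sides converge by (\ref{plancherel}), in case (a)
almost everywhere along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show in two steps that the right side of (\ref{plancherel}) is zero.

\smallskip
\noindent{\bf Step 1: The principal series.}
Fix $\sigma\in\what M$ and $m,n\in\Z^\sigma$. By (\ref{principal}) and
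Tonelli's theorem,
\begin{equation}\label{entry}
\int_\R W(|\xi|)\,|\what f_{m,n}(\sigma,i\xi)|\,\mu(\sigma,i\xi)\,d\xi<\infty .
\end{equation}
Suppose that $\what f_{m,n}(\sigma,i\xi)\ne0$ on a set of positive
measure. Then (\ref{entry}) shows that $W(r)<\infty$ for some $r>0$.
The function $h$ of Lemma \ref{extension} is holomorphic near $\R$ and
not identically zero, so $h(\xi)\neq0$ for almost every $\xi\in\R$.
Using (\ref{entry}) again, we see that the nondecreasing function $W$
is finite almost everywhere, and hence everywhere. Thus $h$ is entire
and $|h(\zeta)|\le W(|\Im\zeta|)$ on $\C$.

The function $W(|\xi|)|h(\xi)|$ is at most $W(1)^2$ for $|\xi|\le1$.
It is integrable over $|\xi|\ge1$ by (\ref{entry}), because
$\mu(\sigma,i\xi)$ is bounded away from zero there. Lemma \ref{entire}
now gives $h=0$, a contradiction. Hence $\what f(\sigma,\cdot)=0$
almost everywhere for both $\sigma$.

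\smallskip
\noindent{\bf Step 2: The discrete series.}
Suppose that $\what f_{m,n}(k)\ne0$ for some $k\in\Z^*$ and
$m,n\in\Z(k)$. The $k$-th term of (\ref{discrete}) is finite, so
$W(|k|)<\infty$ and Lemma \ref{extension} applies with $r=|k|$. By (a)
and Step 1, $h$ vanishes on $\R$, and therefore on the closed strip
$|\Im\zeta|\le|k|$. Then (b) gives $\what f_{m,n}(k)=0$, a
contradiction. Hence $\what f(k)=0$ for every $k$, and $f=0$ almost
everywhere by (\ref{plancherel}).
\end{proof}

\section{Consequences}

The first item below is the Euclidean theorem. The others are the
corollaries drawn in \cite{SS}, stated here for $f\in L^2(G)$. In them,
$1<p<\infty$ and $\frac1p+\frac1q=1$, and the conditions on $\what f$
are imposed for both $\sigma\in\what M$.

\smallskip
1. \emph{Beurling's theorem on $\R$.} In the setting of Theorem
\ref{euclid}, take $h=\wtilde g$ and
$W(r)=\int_\R|g(t)|e^{r|t|}\,dt$. The hypothesis reads
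$\int_\R W(|\xi|)|h(\xi)|\,d\xi<\infty$. If $h\ne0$, the argument of
Step 1 shows that $W$ is finite everywhere. Then $h$ is entire and
$|h(\zeta)|\le W(|\Im\zeta|)$, which contradicts Lemma \ref{entire}.

\smallskip
2. \emph{The Gelfand--Shilov theorem.} Let $\alpha,\beta>0$ with
$\alpha\beta\ge1$. If
$$\int_G|f(x)|\,e^{(\alpha d(x))^p/p}\,dx<\infty,\qquad
\int_{i\R}\|\what f(\sigma,\lambda)\|_2\,e^{(\beta|\lambda|)^q/q}\,
d\mu(\sigma,\lambda)<\infty,$$
then $f=0$ almost everywhere.

To see this, note that $e^{H(xu)}$ is the length of the first column of
$xu$, so that $|H(xu)|\le d(x)$ for $u\in K$. Also
$\phi_0\le\phi_1=\phi_{-1}=1$. Thus (\ref{coefficient}) and Young's
inequality give, for $r\ge0$,
$$\phi_r(x)\le e^{rd(x)}\phi_0(x)\le e^{rd(x)}
\le e^{(\alpha d(x))^p/p}\,e^{(\beta r)^q/q}.$$
So the function (\ref{majorant}) satisfies
$W(r)\le Ce^{(\beta r)^q/q}$ for a constant $C$. Hence
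(\ref{principal}) holds and each term of (\ref{discrete}) is finite,
which suffices by Remark \ref{termwise}.

\smallskip
3. \emph{The theorems of Morgan, Cowling--Price and Hardy.} Let
$a,b>0$ with $(ap)^{1/p}(bq)^{1/q}>1$, and let $p_1,p_2\in[1,\infty]$.
If
$$e^{a\,d(x)^p}f(x)\in L^{p_1}(G),\qquad
e^{b|\lambda|^q}\|\what f(\sigma,\lambda)\|_2\in
L^{p_2}(i\R,d\mu(\sigma,\lambda)),$$
then $f=0$ almost everywhere.

Choose $a'\in(0,a)$ and $b'\in(0,b)$ so that $\alpha=(a'p)^{1/p}$ and
$\beta=(b'q)^{1/q}$ satisfy $\alpha\beta\ge1$. The volume of
$\{x\mid d(x)\le t\}$ is $O(e^{2t})$ and $\mu(\sigma,i\xi)=O(1+|\xi|)$.
H\"older's inequality therefore yields the hypotheses of item 2. The
case $p_1=p_2=\infty$ is Morgan's theorem in the form stated in
\cite{SS}. The case $p=q=2$, where the condition becomes $ab>\frac14$,
is the Cowling--Price theorem. Their common case is Hardy's theorem.

\begin{Remark}
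Step 1 makes no use of (\ref{discrete}). It shows that $f\in L^2(G)$
satisfies (\ref{principal}) for both $\sigma$ exactly when its Fourier
transform is carried by the discrete series. In particular, as pointed
out in \cite{SS}, some condition on the discrete series is unavoidable.
Step 2 shows the role of the weight $\phi_{|k|}$: it continues the
principal series transform just as far as the point $\lambda=|k|$ at
which $\pi_k$ occurs.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ba} W. H. Barker, \emph{$L^p$ harmonic analysis on
$SL(2,\R)$}, Mem. Amer. Math. Soc. \textbf{76} (1988), no.~393.

\bibitem{BDJ} A. Bonami, B. Demange and P. Jaming, \emph{Hermite
functions and uncertainty principles for the Fourier and the windowed
Fourier transforms}, Rev. Mat. Iberoamericana \textbf{19} (2003),
23--55.

\bibitem{CSS} M. Cowling, A. Sitaram and M. Sundari, \emph{Hardy's
uncertainty principle on semisimple groups}, Pacific J. Math.
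\textbf{192} (2000), 293--296.

\bibitem{FS} G. B. Folland and A. Sitaram, \emph{The uncertainty
principle: a mathematical survey}, J. Fourier Anal. Appl. \textbf{3}
(1997), 207--238.

\bibitem{Gao} X. Gao, \emph{On Beurling's uncertainty principle},
arXiv:1506.05209.

\bibitem{Hed} H. Hedenmalm, \emph{Heisenberg's uncertainty principle in
the sense of Beurling}, J. Anal. Math. \textbf{118} (2012), 691--702;
arXiv:1203.5222.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis},
Academic Press, Orlando, 1984.

\bibitem{Hor} L. H\"ormander, \emph{A uniqueness theorem of Beurling
for Fourier transform pairs}, Ark. Mat. \textbf{29} (1991), 237--240.

\bibitem{L} S. Lang, \emph{$SL_2(\R)$}, Graduate Texts in Mathematics
105, Springer, New York, 1985.

\bibitem{RS} S. K. Ray and R. P. Sarkar, \emph{A theorem of Beurling
and H\"ormander on Damek--Ricci spaces}, arXiv:0806.2703.

\bibitem{SS} R. P. Sarkar and J. Sengupta, \emph{Beurling's theorem for
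$SL(2,\R)$}, arXiv:math/0612775.

\bibitem{SS2} R. P. Sarkar and J. Sengupta, \emph{Beurling's theorem
for Riemannian symmetric spaces II}, Proc. Amer. Math. Soc.
\textbf{136} (2008), 1841--1853.

\bibitem{SiSu} A. Sitaram and M. Sundari, \emph{An analogue of Hardy's
theorem for very rapidly decreasing functions on semi-simple Lie
groups}, Pacific J. Math. \textbf{177} (1997), 187--200.

\bibitem{Th} S. Thangavelu, \emph{Beurling's theorem on the Heisenberg
group}, arXiv:2107.04199.

\end{thebibliography}

\end{document}
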